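\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{id}[thm]{Identity}
\newtheorem{formula}[thm]{Formula}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Trun}{\mathrm{Trun}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}

\title{The $\bar\gamma$-frame and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kung gave an explicit formula for the elements of the $\bar\gamma$-frame and deduced from it an expansion of the Tutte polynomial of a matroid in terms of M\"obius invariants summed over flats. We give short, self-contained proofs of both results. After normalization, the coefficients in the first formula are Lagrange interpolation coefficients whose nodes are the sizes of the flats in a flag. One telescoping sum reduces the first formula to interpolation and the second to M\"obius inversion. The proofs allow loops.
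\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The idea is best seen in an example. In \cite{Frame}, Kung writes the Tutte polynomial of a matroid as the Tutte polynomial of a uniform matroid plus correction terms. The coefficients of these terms are sums of M\"obius invariants over flats. For the ternary projective space $\mathrm{PG}(3,3)$, whose flats have sizes $0,1,4,13,40$, the coefficients form the following tableau. Each column is headed by the size of the flats contributing to it.
\[
\begin{array}{c|rrrr}
 & 0 & 1 & 4 & 13\\ \hline
k=0 & 1\\
k=1 & -39 & 40\\
k=2 & 351 & -480 & 130\\
k=3 & -729 & 1080 & -390 & 40
\end{array}
\]
Only the entries $130$, $-390$ and $40$ in the last two columns multiply non-zero polynomials, but the pattern is easier to see when the other entries are kept. Every row sums to $1$. Moreover,
\[
p(40) = -729\,p(0) + 1080\,p(1) - 390\,p(4) + 40\,p(13)
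\]
for every polynomial $p$ of degree at most $3$, and row $k$ does the same job for polynomials of degree at most $k$. So the entries are the coefficients in Lagrange's interpolation formula. We shall see that this holds for every element of the $\bar\gamma$-frame, and that it can be proved directly.

\begin{center} *** \end{center}

Our aim is to give short proofs of the two main results of \cite{Frame}. These are the formula for the $\bar\gamma$-frame elements (Formula 7.2 there, Formula \ref{frame} here) and the flat expansion (Formula 9.1 there, Formula \ref{flat} here). The only proofs we know of are the original ones. They obtain the first formula by computing norms of slices of filters in Young's lattice and then applying inclusion-exclusion to a sequence of polyhedra. The second is deduced from the first with the help of a M\"obius evaluation and a truncation formula for the $\mathcal{G}$-invariant. We need none of these steps. The only results we assume are Lagrange interpolation and M\"obius inversion.

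Several of our ingredients come from earlier work. The $\mathcal{G}$-invariant and its specialization are due to Derksen \cite{Derksen}. The $\gamma$-basis, and the count of permutations in Lemma \ref{gammaphi}, are due to Bonin and Kung \cite{Catdata}. The telescoping sum in Lemma \ref{telescope} is a form of Kung's syzygy relation (see \cite{syzygy} and \cite[Lemma 2.2]{Frame}). Counting subsets with a given closure by M\"obius inversion goes back to Rota \cite{Rota} and Crapo \cite{Crapo}. Expanding a product of linear factors in a second basis of such products is familiar from rook theory \cite{GJW}. For perfect matroid designs, it is known that the sizes of the flats determine the Tutte polynomial; see \cite{Brylawski, Mphako, Eberhardt}. What we add is the observation that, once the size of the ground set is replaced by a variable, the Bonin--Kung count solves an interpolation problem. We also observe that the flat expansion can be proved without the frame.

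Section \ref{Ginvariant} sets up notation and proves the telescoping lemma. In Section \ref{Flags}, we define the frame and introduce the variable. The two formulas are proved in Sections \ref{Interpolation} and \ref{FlatTutte}. Each of those sections ends with a corollary recovering auxiliary results of \cite{Frame}; the main proofs do not use these corollaries.

\section{The $\mathcal{G}$-invariant and a telescoping sum}\label{Ginvariant}

An \emph{$(n,r)$-matroid} is a matroid $M$ of rank $r$ on $S=\{1,2,\ldots,n\}$. Its \emph{Tutte polynomial} is
\[
T(M) = T(M;x,y) = \sum_{A\subseteq S} (x-1)^{r-\rk(A)}(y-1)^{|A|-\rk(A)}.
\]
In the uniform matroid $U_{r,n}$, a set of size $m$ has rank $\min(m,r)$.

For a bit sequence $\ub$, let $\wt(\ub)$ be the number of $1$'s in it. We call $\ub$ an \emph{$(n,r)$-sequence} if it has length $n$ and $\wt(\ub)=r$. The \emph{rank sequence} $\underline{r}(\pi)$ of a permutation $\pi$ of $S$ is the $(n,r)$-sequence whose $m$th bit is the increase in rank when $\pi(m)$ is added to $\{\pi(1),\ldots,\pi(m-1)\}$. Attach a formal symbol $[\ub]$ to each $(n,r)$-sequence. The \emph{$\mathcal{G}$-invariant} of $M$ is the sum $\mathcal{G}(M)=\sum_\pi[\underline{r}(\pi)]$ over all permutations. Define a linear map $\mathsf{Sp}$ on the span of the symbols by
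\begin{equation}\label{Sp}
\mathsf{Sp}[b_1\ldots b_n] = \sum_{m=0}^n \frac{(x-1)^{r-\wt(b_1\ldots b_m)}(y-1)^{m-\wt(b_1\ldots b_m)}}{m!\,(n-m)!}.
\end{equation}
An $m$-subset of $S$ is an initial segment of exactly $m!\,(n-m)!$ permutations, so $\mathsf{Sp}(\mathcal{G}(M))=T(M)$.

Both formulas are written in terms of the following polynomials from \cite{Frame}.

\begin{dfn}
For integers $d\geq 1$ and $\alpha$, let
\[
\tau(d,\alpha;y)=\sum_{i=0}^{\alpha}\binom{\alpha+d-1-i}{d-1}y^i .
\]
When $\alpha<0$, the sum is empty and $\tau(d,\alpha;y)=0$.
\end{dfn}

\begin{id}\label{tau}
For $s\geq 0$, $\displaystyle\;\tau(d,s-d;y)=\sum_{m\geq d}\binom{s}{m}(y-1)^{m-d}$.
\end{id}

\begin{proof}
The right-hand side is the sum of $(y-1)^{|A|-d}$ over the subsets $A$ of $\{1,\ldots,s\}$ with at least $d$ elements. The subsets whose $d$th smallest element is $s-i$ contribute $\binom{s-i-1}{d-1}y^i$.
\end{proof}

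In the next lemma, one should think of $N_{m,i}$ as the number of subsets of size $m$ and rank $i$.

\begin{lemma}\label{telescope}
Let $N_{m,i}$, for $0\leq m\leq n$ and $0\leq i\leq r$, be rational numbers with $N_{m,i}=0$ when $i>m$. Suppose that there are numbers $e_{k,s}$ such that, for every $m$,
\[
\sum_{i=0}^r N_{m,i}=\binom{n}{m}
\qquad\text{and}\qquad
\sum_{i=0}^k N_{m,i}=\sum_{s=0}^n e_{k,s}\binom{s}{m}\quad(0\leq k<r).
\]
Then $\sum_{m,i}N_{m,i}(x-1)^{r-i}(y-1)^{m-i}$ equals
\[
T(U_{r,n})+(xy-x-y)\sum_{k=0}^{r-1}(x-1)^{r-k-1}\sum_{s=0}^n e_{k,s}\,\tau(k+1,s-k-1;y).
\]
\end{lemma}

\begin{proof}
Put $u=x-1$ and $v=y-1$, so that $uv-1=xy-x-y$. If $i\leq l=\min(m,r)$, then
\[
u^{r-i}v^{m-i}=u^{r-l}v^{m-l}+(uv-1)\sum_{k=i}^{l-1}u^{r-k-1}v^{m-k-1},
\]
because the last sum telescopes when multiplied by $uv-1$. Multiply by $N_{m,i}$ and sum over $m$ and $i$. By the first hypothesis, the terms $u^{r-l}v^{m-l}$ give $T(U_{r,n})$. The other terms give
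\[
(uv-1)\sum_{k=0}^{r-1}u^{r-k-1}\sum_{m=k+1}^{n}v^{m-k-1}\sum_{i=0}^kN_{m,i}.
\]
Now apply the second hypothesis and Identity \ref{tau}.
\end{proof}

\section{Flags and the frame}\label{Flags}

An \emph{$(n,r)$-composition} $\ua$ is a sequence of integers $a_0,a_1,\ldots,a_r$ with sum $n$, such that $a_0\geq0$ and the other terms are positive. Its partial sums $\xi_i=a_0+\cdots+a_i$ satisfy $\xi_0<\xi_1<\cdots<\xi_r=n$. We set
\[
\nu(\ua)=\prod_{i=0}^{r-1}\frac{n-\xi_i}{a_{i+1}},
\]
a positive number which does not depend on $a_0$.

A \emph{flag} of $M$ is a maximal chain of flats $X_0\subset X_1\subset\cdots\subset X_r$. It has composition $\ua$ if $|X_i|=\xi_i$ for all $i$, and $\nu(M;\ua)$ denotes the number of such flags. Every composition arises from some flag, for instance in $U_{0,a_0}\oplus U_{1,a_1}\oplus\cdots\oplus U_{1,a_r}$. The closures of the initial segments of a permutation form a flag, the \emph{flag of the permutation}. Given a flag $(X_i)$ with composition $\ua$, define
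\[
\gamma(\ua)=\sum_{\pi\text{ with flag }(X_i)}[\underline{r}(\pi)],
\qquad
\bar\gamma(\ua;x,y)=\mathsf{Sp}(\gamma(\ua)).
\]
Lemma \ref{gammaphi} below shows that these depend only on $\ua$. The polynomials $\bar\gamma(\ua;x,y)$ make up the \emph{$\bar\gamma$-frame}. Sorting the permutations by their flags and applying $\mathsf{Sp}$ gives the expansion with non-negative integer coefficients in \cite[Theorem 4.3]{Frame}.

\begin{thm}\label{positivity}
For every $(n,r)$-matroid, $T(M;x,y)=\sum_{\ua}\nu(M;\ua)\,\bar\gamma(\ua;x,y)$.
\end{thm}

We now introduce a variable $z$. Fix $\ua$, and put $\xi_i=n$ for $i>r$.

\begin{dfn}\label{phi}
Define a polynomial $\phi(\ub;z)$ for every finite bit sequence $\ub$ as follows. For the empty sequence it is $1$. If $\ub$ has length $m$ and $\wt(\ub)=i$, then
\[
\phi(\ub0;z)=(\xi_i-m)\,\phi(\ub;z),\qquad \phi(\ub1;z)=(z-\xi_i)\,\phi(\ub;z).
\]
\end{dfn}

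Thus $\phi(\ub;z)$ is a constant multiple of $(z-\xi_0)\cdots(z-\xi_{i-1})$, and
\begin{equation}\label{split}
\phi(\ub0;z)+\phi(\ub1;z)=(z-m)\,\phi(\ub;z).
\end{equation}

\begin{lemma}\label{gammaphi}
We have
\[
\nu(\ua)\gamma(\ua)=\sum_{\ub}\phi(\ub;n)\,[\ub],
\]
the sum ranging over all $(n,r)$-sequences. For every other bit sequence $\ub$ of length $n$, $\phi(\ub;n)=0$.
\end{lemma}

\begin{proof}
Let $\ub$ have length $n$. If $\wt(\ub)>r$, then $\phi(\ub;z)$ has the factor $z-\xi_r=z-n$. So suppose $\wt(\ub)\leq r$. We count the permutations with flag $(X_i)$ and rank sequence $\ub$ by choosing $\pi(1),\pi(2),\ldots$ in turn. Suppose the first $m$ elements have closure $X_i$. If the next bit is $0$, the choices are the $\xi_i-m$ unused elements of $X_i$. If it is $1$, they are the $a_{i+1}$ elements of $X_{i+1}\setminus X_i$, each of which raises the closure to $X_{i+1}$. The count is the product of these numbers. This remains true if the choices run out, for then a factor is zero.

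The product is $\phi(\ub;n)$ with each factor $n-\xi_i$ coming from a $1$-bit replaced by $a_{i+1}$. If $\wt(\ub)=r$, it therefore equals $\phi(\ub;n)/\nu(\ua)$. If $\wt(\ub)<r$, no permutation has rank sequence $\ub$, so some factor $\xi_i-m$ is zero and $\phi(\ub;n)=0$.
\end{proof}

For example, the composition $0,1,2,3$ has $\nu(\ua)=15$. Here $\phi(111000;6)=540$ and $\phi(110100;6)=180$, and $\gamma(0,1,2,3)=36[111000]+12[110100]$.

\section{The frame formula by interpolation}\label{Interpolation}

We recall the coefficients defined in \cite[Definitions 5.2 and 7.1]{Frame}.

\begin{dfn}\label{coefficients}
For $0\leq j\leq k\leq r$, let
\[
f_j(\ua)=\frac{1}{\nu(0,a_1,\ldots,a_j)\,\nu(0,a_{j+1},\ldots,a_r)},
\qquad
f_{k,j}(\ua)=f_j(\ua)\prod_{i=j+1}^{k}\frac{n-\xi_i}{\xi_i-\xi_j}.
\]
\end{dfn}

The last product is Kung's M\"obius multiplier, written in terms of partial sums. From the definition of $\nu$, we have $\nu(\ua)f_j(\ua)=\prod_{i<j}(n-\xi_i)/(\xi_j-\xi_i)$. Hence $f_r(\ua)=1/\nu(\ua)$ and
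\begin{equation}\label{lambda}
(-1)^{k-j}\,\nu(\ua)f_{k,j}(\ua)=\prod_{\substack{0\leq i\leq k\\ i\neq j}}\frac{n-\xi_i}{\xi_j-\xi_i}.
\end{equation}
Call this number $\lambda_{k,j}$. Lagrange's formula says that $p(n)=\sum_{j=0}^k\lambda_{k,j}\,p(\xi_j)$ for every polynomial $p$ of degree at most $k$.

\begin{formula}\label{frame}
For every $(n,r)$-composition $\ua$,
\begin{align*}
&\bar\gamma(\ua;x,y)=f_r(\ua)\,T(U_{r,n})\\
&\qquad+(xy-x-y)\sum_{k=0}^{r-1}(x-1)^{r-k-1}\sum_{j=0}^{k}(-1)^{k-j}f_{k,j}(\ua)\,\tau(k+1,\xi_j-k-1;y).
\end{align*}
\end{formula}

\noindent
When $a_0=0$, the terms with $j=0$ vanish, and putting $h=k-j$ gives exactly \cite[Formula 7.2]{Frame}.

\begin{proof}
Let $\Phi_{m,i}(z)$ be the sum of $\phi(\ub;z)/m!$ over the $(m,i)$-sequences $\ub$. By \eqref{split}, the values at $z=n$ of the length-$n$ extensions of such a sequence add up to $(n-m)!\,\phi(\ub;n)$. By Lemma \ref{gammaphi}, only the extensions which are $(n,r)$-sequences contribute. So, applying \eqref{Sp} to the expansion in that lemma and grouping by initial segments, we obtain
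\begin{equation}\label{expand}
\nu(\ua)\,\bar\gamma(\ua;x,y)=\sum_{m=0}^n\sum_{i=0}^r\Phi_{m,i}(n)\,(x-1)^{r-i}(y-1)^{m-i}.
\end{equation}

Again by \eqref{split},
\[
\sum_{i\geq0}\Phi_{m,i}(z)=\frac{z(z-1)\cdots(z-m+1)}{m!}=\binom{z}{m}.
\]
Each $\Phi_{m,i}(z)$ is a constant multiple of $(z-\xi_0)\cdots(z-\xi_{i-1})$. For $k\leq r$, the partial sum $\Phi_{m,0}(z)+\cdots+\Phi_{m,k}(z)$ therefore has degree at most $k$. It agrees with $\binom{z}{m}$ at $\xi_0,\ldots,\xi_k$, because all the later terms vanish there. By Lagrange's formula,
\begin{equation}\label{lagrange}
\sum_{i=0}^k\Phi_{m,i}(n)=\sum_{j=0}^k\lambda_{k,j}\binom{\xi_j}{m}.
\end{equation}
When $k=r$, the point $n=\xi_r$ is itself a node, and the partial sum equals $\binom{n}{m}$.

Thus Lemma \ref{telescope} applies to \eqref{expand}, with $e_{k,\xi_j}=\lambda_{k,j}$ for $j\leq k$ and all other $e_{k,s}$ equal to zero. Dividing by $\nu(\ua)$ and using \eqref{lambda} completes the proof.
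\end{proof}

The same argument recovers Lemma 5.3 and Theorem 8.1 of \cite{Frame}.

\begin{cor}
We have $\bar\gamma(a_0,a_1,\ldots,a_r;x,y)=y^{a_0}\,\bar\gamma(0,a_1,\ldots,a_r;x,y)$ and $\bar\gamma(0,a_1,\ldots,a_r;1,0)=1/\nu(0,a_r,\ldots,a_1)$.
\end{cor}

\begin{proof}
Let $D_{k,j}=\prod_{i\leq k,\,i\neq j}(\xi_j-\xi_i)$. The coefficient of $z^k$ in the interpolating polynomial $\Phi_{m,0}(z)+\cdots+\Phi_{m,k}(z)$ is $\sum_{j\leq k}\binom{\xi_j}{m}/D_{k,j}$, and $\Phi_{m,k}(z)$ is this constant times $\prod_{i<k}(z-\xi_i)$. By \eqref{expand} and the binomial theorem,
\[
\nu(\ua)\,\bar\gamma(\ua;x,y)=\sum_{k=0}^r\frac{(x-1)^{r-k}}{(y-1)^k}\,\Bigl(\prod_{i<k}(n-\xi_i)\Bigr)\sum_{j=0}^k\frac{y^{\xi_j}}{D_{k,j}}.
\]
Changing $a_0$ shifts $n$ and all the $\xi_i$ by the same amount, which gives the first assertion. When $a_0=0$, $x=1$ and $y=0$, only the term $k=r$, $j=0$ survives. It gives $\bar\gamma(\ua;1,0)=a_1\cdots a_r/(\xi_1\cdots\xi_r)$, which is the second assertion.
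\end{proof}

\section{The flat expansion by M\"obius inversion}\label{FlatTutte}

Let $M$ be an $(n,r)$-matroid, and let $\mu(X,Y)$ be the M\"obius function of its lattice of flats. For a loopless matroid $K$, we write $\mu(K)$ for the value, with its sign, of the M\"obius function of $K$ from the least flat to the greatest. For $j,t\geq0$ with $j+t<r$, the \emph{flat numbers} of $M$ are
\[
f^t_{j,s}=-\sum_{X:\ \rk(X)=j,\ |X|=s}\mu\bigl(\Trun^{r-j-t-1}(M/X)\bigr).
\]
Here $X$ ranges over flats, and $\Trun^{r-j-t-1}(M/X)$ is the truncation of the contraction $M/X$ to rank $t+1$. In particular, $f^0_{j,s}$ counts the flats of rank $j$ and size $s$.

The proper flats of this truncation correspond to the flats $Y\supseteq X$ of $M$ with $\rk(Y)\leq j+t$. So the recursion defining the M\"obius function says that
\begin{equation}\label{truncation}
-\mu\bigl(\Trun^{r-j-t-1}(M/X)\bigr)=\sum_{Y\supseteq X,\ \rk(Y)\leq j+t}\mu(X,Y).
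\end{equation}

\begin{formula}\label{flat}
For every $(n,r)$-matroid $M$,
\begin{align*}
&T(M;x,y)=T(U_{r,n})\\
&\qquad+(xy-x-y)\sum_{j=0}^{r-1}\sum_{s=0}^n\sum_{t=0}^{r-j-1}f^t_{j,s}\,(x-1)^{r-j-t-1}\,\tau(j+t+1,s-j-t-1;y).
\end{align*}
\end{formula}

\noindent
When $M$ has no loops, the terms with $j=0$ vanish and we have \cite[Formula 9.1]{Frame}, with one misprint corrected. The exponent of $x-1$ is printed there without the term $-t$. That term is required by Formula \ref{frame}, and it is used in Kung's own calculation for $\mathrm{PG}(3,3)$; see also Section \ref{second}.

\begin{proof}
Let $N_{m,i}$ be the number of subsets of size $m$ and rank $i$. Then $\sum_iN_{m,i}=\binom{n}{m}$ and $T(M)=\sum_{m,i}N_{m,i}(x-1)^{r-i}(y-1)^{m-i}$. For each flat $Y$, there are $\binom{|Y|}{m}$ subsets of size $m$ whose closure is contained in $Y$. By M\"obius inversion, the number whose closure equals $Y$ is $\sum_{X\subseteq Y}\mu(X,Y)\binom{|X|}{m}$, the sum ranging over flats. For $k<r$, summing over the flats $Y$ of rank at most $k$ and using \eqref{truncation} gives
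\begin{equation}\label{mobius}
\sum_{i=0}^kN_{m,i}=\sum_{j=0}^k\sum_{s=0}^nf^{k-j}_{j,s}\binom{s}{m}.
\end{equation}
Apply Lemma \ref{telescope} with $e_{k,s}=\sum_{j\leq k}f^{k-j}_{j,s}$, and put $t=k-j$.
\end{proof}

In \cite{Frame}, the flat expansion is reached by summing the frame formula over all flags. The identity used for this, Corollary 9.5 there, now follows by comparing the two proofs. We state it with its sign.

\begin{cor}\label{link}
For $0\leq j\leq k<r$,
\[
f^{k-j}_{j,s}=(-1)^{k-j}\sum_{\ua:\ \xi_j=s}\nu(M;\ua)\,f_{k,j}(\ua).
\]
\end{cor}

\begin{proof}
By Theorem \ref{positivity} and \eqref{expand}, $N_{m,i}=\sum_{\ua}\nu(M;\ua)\Phi_{m,i}(n)/\nu(\ua)$, where $\Phi_{m,i}$ is formed from $\ua$. The case $m=i=0$ reads
\begin{equation}\label{one}
\sum_{\ua}\nu(M;\ua)/\nu(\ua)=1.
\end{equation}
Next, sum over $i\leq k$ and compare \eqref{lagrange} with \eqref{mobius}. The matrix $\bigl(\binom{s}{m}\bigr)_{0\leq s,m\leq n}$ is invertible, so the coefficients of $\binom{s}{m}$ agree for each $s$. If $M$ has no loops, then $s=0$ occurs only with $j=0$, and we get
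\begin{equation}\label{bottom}
-\mu\bigl(\Trun^{r-k-1}(M)\bigr)=(-1)^k\sum_{\ua}\nu(M;\ua)f_{k,0}(\ua).
\end{equation}
In general, Definition \ref{coefficients} gives $f_{k,j}(\ua)=f_{k-j,0}(0,a_{j+1},\ldots,a_r)/\nu(a_0,\ldots,a_j)$. A flag through a flat $X$ of rank $j$ consists of a flag of $M|X$ and a flag of $M/X$. Apply \eqref{one} to $M|X$ and \eqref{bottom} to $M/X$, multiply, and sum over the flats $X$ of rank $j$ and size $s$.
\end{proof}

In a perfect matroid design, all flags have the same composition $\ua$, and there are $\nu(\ua)$ of them by \eqref{one}. Corollary \ref{link} then says that $f^{k-j}_{j,\xi_j}=\lambda_{k,j}$. This accounts for the tableau in the introduction.

\section{Appendix: Two examples}

\subsection{The frame element $\bar\gamma(0,3,3,2)$}
The nodes are $0,3,6$, and $n=8$. We find $\nu(\ua)=\frac{40}{9}$ and
\[
\lambda_{1,1}=\frac{8}{3},\qquad
\lambda_{2,1}=\frac{8\cdot2}{3\cdot(-3)}=-\frac{16}{9},\qquad
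\lambda_{2,2}=\frac{8\cdot5}{6\cdot3}=\frac{20}{9}.
\]
By Formula \ref{frame}, $\bar\gamma(0,3,3,2;x,y)$ equals
\[
\tfrac{9}{40}T(U_{3,8})+(xy-x-y)\bigl(\tfrac35(x-1)(2+y)-\tfrac25+\tfrac12(10+6y+3y^2+y^3)\bigr),
\]
in agreement with the appendix of \cite{Frame}.

\subsection{The matroid $U_{1,3}\oplus U_{2,2}$}\label{second}
The flat numbers which contribute are $f^0_{1,3}=1$, $f^1_{1,3}=-1$ and $f^0_{2,4}=2$. Since $T(U_{3,5})=x^3+2x^2+3x+3y+y^2$, Formula \ref{flat} gives
\[
T(U_{3,5})+(xy-x-y)\bigl((x-1)(2+y)-1+2(3+y)\bigr)=x^2(x+y+y^2),
\]
which is the product of the Tutte polynomials of the two summands. With the exponent printed in \cite{Frame}, the term $-1$ would become $-(x-1)$ and the equality would fail.

\end{document}
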